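\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\large \bf Nuclear recoil thresholds below the global heating limit in needle shaped Al, Sn and Zn Superheated Superconducting Granules}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{Abstract}
\end{center}
In Superheated Superconducting Granule (SSG) detectors, both the flux signal and the energy threshold grow with the granule volume. This has limited the recoil energies that can be reached. In this paper it is shown, within the heat diffusion model, that the two quantities are decoupled if the granules are needles parallel to the field. An upper bound on the needle threshold is derived which does not depend on the length. It holds for temperature dependent specific heat and conductivity, for any thermalization cascade with finite size and duration, and for separate quasiparticle and phonon temperatures. The bound is optimal up to a numerical factor when the diffusivity is constant. A 4\,mm Sn needle has the same magnetic moment as a 17\,$\mu$m sphere whose global heating threshold is 1.2\,keV. With published relaxation times and assumed diffusivities of 0.01 to 1\,m$^2$/s, the bound for this needle is 6.5 to 60\,eV. The results are theoretical, and no measurement is reported.

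\section{Introduction}

Superheated Superconducting Granule (SSG) detectors were proposed for the observation of nuclear recoils produced by neutrinos and by weakly interacting massive particles (WIMPs) \cite{DS,GW}. A granule of a type I superconductor is held in a magnetic field just below its superheating field. A small energy deposit can then drive it into the normal state (flip), and the flux entering the granule is sensed by a coil. WIMPs lighter than 1\,GeV transfer at most about 100\,eV to a Sn nucleus, so their detection requires very low thresholds.

Abplanalp et al.\ \cite{Bern} irradiated Al, Zn and Sn spheres with 70\,MeV neutrons and established a sensitivity to recoils of about 1\,keV. The Al data followed the {\it global heating model}, in which the threshold is $qV$, with $V$ the granule volume and $q$ the energy density needed to reach the transition. Sn was more sensitive than this model predicts. The ORPHEUS experiment \cite{Orpheus} later operated 0.45\,kg of Sn spheres at fields as close as 0.075\% to the transition. Both papers point to smaller granules as the way to lower thresholds. Since the signal is also proportional to $V$, both note that a better readout would be needed.

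It has long been known that a flip can start before the granule is thermalized \cite{GMPG,Frank}. Heat flow in spheres was studied by Perrin \cite{Perrin} and by Gabutti \cite{Gabutti}, whose work is the closest to the present one. Gabutti solved coupled equations for the quasiparticle and phonon temperatures with constant coefficients, and evaluated the flip delays numerically. The idea of a small hot spot switching a large element is also not new. It underlies current biased wire detectors \cite{Sherman,Hochberg}, magnetic bubble chambers \cite{Bunting} and the micro-avalanche suggested by Gonzalez-Mestres and Perret-Gallix. Small evaporated cylinders have been used to narrow the distribution of the superheating field \cite{Casalbuoni}.

In this paper, the threshold of a superheated needle is bounded in closed form. The volume $V$ of the global heating model is replaced by the cross section times an effective length, which is fixed by the thermalization of the recoil and not by the size of the needle. The threshold can therefore be lowered at constant signal. It is also shown that local heating cannot do this for spheres without a loss of efficiency. To our knowledge, no such bound has been given before. The improvement concerns the SSG technique and still has to be tested. Cryogenic calorimeters have already reached measured thresholds of order 10\,eV \cite{Nucleus}, and no advantage over those measurements is claimed.

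\section{Detector model}
\label{sec:model}

An ellipsoid with demagnetizing factor $N$, aligned with an applied field $B$, has a maximum surface field $B_s=B/(1-N)$. Its magnetic moment in the Meissner state is
\begin{equation}
|m|=\frac{VB}{\mu_0(1-N)}=\frac{VB_s}{\mu_0},
\label{eq:moment}
\end{equation}
up to a relative correction of the order of the penetration depth over the radius. The operating point is set by $B_s$. A sphere ($N=1/3$) and a long needle ($N\to0$) of equal volume therefore lose the same moment when they flip. The field reaches $B_s$ only at the equator of the sphere, but along the whole side of the needle.

The magnetic threshold $h$ is the relative distance between the surface field and the local superheating field. As in Ref.~\cite{Bern}, the transition temperature and the threshold energy density are
\begin{equation}
T_{sh}^2=T_b^2+h\,(T_c^2-T_b^2),\qquad q=\int_{T_b}^{T_{sh}}C(T)\,dT,
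\label{eq:q}
\end{equation}
with $T_b$ the bath temperature, $T_c$ the critical temperature and $C$ the specific heat per unit volume. The part of the surface where the magnetic threshold is at most $h$ will be called {\it sensitive}. The granule is taken to flip when a point of the sensitive surface exceeds $T_{sh}$. Whenever a lower bound on the flip energy is derived, $h$ denotes the smallest magnetic threshold on the surface.

The heat flow is described by the energy density $u$ and the integrated conductivity $\Phi$,
\begin{equation}
u=\int_{T_b}^{T}C\,dT,\qquad \Phi=\int_{T_b}^{T}\kappa\,dT .
\end{equation}
Starting from $u=0$, they obey
\begin{equation}
\partial_t u=\nabla^2\Phi+s,\qquad -\partial_n\Phi=J(u)\quad\text{on the surface}.
\label{eq:heat}
\end{equation}
Here $C(T)$ and $\kappa(T)$ are arbitrary smooth positive functions, and $D=\kappa/C$ is the diffusivity. The heat loss $J$ is a nondecreasing function with $J(0)=0$. The source $s\ge0$ is the rate at which the recoil energy becomes heat. By the maximum principle, $u\ge0$ and $\Phi\ge0$.

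The cascade that produces $s$ is not modelled. Placing the recoil at $z=0$ and $t=0$, with $z$ along the field, only three numbers are needed:
\begin{equation}
E=\iint s\,dV dt,\qquad E\ell^2=\iint z^2 s\,dV dt,\qquad E\tau=\iint t\,s\,dV dt .
\label{eq:moments}
\end{equation}
They are the energy $E$ retained in the granule, the thermalization length $\ell$ and the thermalization time $\tau$. The source is taken to be smooth. A prompt point deposit is the limit of concentrated sources, in which all the bounds below remain valid.

The material enters through
\begin{equation}
\Phi_q=\int_{T_b}^{T_{sh}}\kappa\,dT,\qquad \bar D=\frac{\Phi_q}{q},\qquad \Lambda=\frac{\bar D}{D_-},
\end{equation}
where $D_->0$ is a lower bound of $D$ over the temperatures above $T_{sh}$ that occur. One may take $\Lambda=1$ if the diffusivity is constant or increases with temperature.

\section{Spherical granules}

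\subsection{Minimum energy}

Consider a recoil at the center of a sphere. Let the source depend only on the distance $\rho$ from the center, and not increase with it. The gradient $p=\partial_\rho\Phi$ obeys
\begin{equation}
\partial_t p=\partial_\rho\left[D\left(\partial_\rho p+2p/\rho+s\right)\right].
\end{equation}
Since $\partial_\rho D$ is proportional to $p$, this is a linear parabolic equation for $p$ whose only inhomogeneous term is $D\,\partial_\rho s\le0$. The initial and boundary values of $p$ are not positive, so $p\le0$ at all times. The surface is then the coldest part of the granule, and $u\le E/V$ there. Consequently {\it a sphere cannot detect all recoils at any energy below the global heating threshold $qV$.}

A similar limit holds for any shape. Take a prompt point deposit at a distance $d$ from the surface, and let $\tilde u$ be the solution in the insulated ball of radius $d$ around it. At $\rho=d$ one has $p=0$, while $p\le0$ inside. Hence $\partial_t\tilde u=\partial_\rho p\ge0$ at $\rho=d$.

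Continue $\tilde u$ outside the ball by its boundary value. The continued function has no kink, satisfies $\partial_t\tilde u\ge\nabla^2\Phi(\tilde u)$, and carries no flux through the granule surface. The comparison principle \cite{Vazquez} gives $u\le\tilde u$. On the surface, $\tilde u$ is at most its mean over the ball, so a flip requires
\begin{equation}
E>\frac{4\pi}{3}\,q\,d^3 .
\label{eq:lower}
\end{equation}

\subsection{Local heating}

Eq.~(\ref{eq:lower}) has a converse for a convex insulated granule with constant $D$. Both comparisons are of the type used by Chavel and Kendall \cite{Chavel}. For a surface point ${\bf y}$, the function
\[
f({\bf x},t)=2(4\pi Dt)^{-3/2}\exp\left(-|{\bf x}-{\bf y}|^2/4Dt\right)
\]
solves the heat equation and has unit integral over the granule as $t\to0$. By convexity, $\partial_nf\le0$ on the surface. Therefore $f$ lies below the response of the granule to a unit deposit at ${\bf y}$.

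This response is symmetric in ${\bf x}$ and ${\bf y}$, so a prompt recoil at ${\bf x}$ gives $u({\bf y},t)\ge Ef({\bf x},t)$. Let $d_s$ be the distance from the recoil to the nearest sensitive point. The maximum of $f$ is reached at $t=d_s^2/6D$, and a flip is certain if
\begin{equation}
E>\frac12\left(\frac{2\pi e}{3}\right)^{3/2}q\,d_s^3\simeq6.79\,q\,d_s^3 .
\label{eq:upper}
\end{equation}

For a sphere of unit radius with a sensitive equator, put $\eta=E/qV\le1$. All recoils closer to the equator than $d_0=(0.6167\,\eta)^{1/3}$ produce a flip. They fill the volume
\[
2\pi\int_0^{d_0}\left[2\arccos(x/2)-2x\sqrt{1-x^2/4}\right]x\,dx .
\]
For $x\le1$ the bracket is at least $\pi-(2+\pi/3)x$. Together with eq.~(\ref{eq:lower}), this bounds the flip probability $P$:
\begin{equation}
1.70\,\eta^{2/3}-0.94\,\eta\;\le\;P\;\le\;1-(1-\eta^{1/3})^3 .
\label{eq:P}
\end{equation}
At one tenth of the global threshold, $P$ is at least 27\%. This goes in the direction of the excess sensitivity seen in Sn \cite{Bern}. The efficiency nevertheless vanishes at low energy, because most of the sphere is far from its surface.

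\section{Needle shaped granules}
\label{sec:needle}

\subsection{Energy threshold}

A needle is a smooth body of revolution around the $z$ axis. Its cross section $A(z)$ rises to a maximum $A=\pi a^2$, may stay constant, and then falls. Spheroids and cylinders with rounded or tapered ends are included. Define
\begin{equation}
X=\sqrt{\ell^2+a^2},\qquad Y=\sqrt{2\bar D\tau+\Lambda a^2},
\label{eq:XY}
\end{equation}
\begin{equation}
L=\sqrt3\,X+\tfrac32Y,\qquad L'=\sqrt{2L^2+a^2},\qquad t_*=YL/\bar D .
\label{eq:L}
\end{equation}
The main result is the following. {\it If the surface is sensitive in the section $|z|\le L'$ around the recoil, the needle flips within the time $t_*$ whenever}
\begin{equation}
E>qA\,L_{\rm eff}+\tfrac34J(q)\,S\,t_*,\qquad L_{\rm eff}=2\sqrt3\,X+6\,Y ,
\label{eq:main}
\end{equation}
where $S$ is the area of the surface in $|z|\le L$. The length of the needle does not appear, nor does the radial position of the recoil.

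For the derivation, suppose that no flip occurs up to $t_*$. Then $u\le q$ on the surface in $|z|\le L'$. It will be shown that this forces the core to cool quickly and also limits the heat flow along the axis. The energy must then fit into a short section at a density of about $q$. The following notation is used:
\[
v=(u-q)_+,\qquad W=(\Phi-\Phi_q)_+,\qquad (x)_+=\max(x,0),
\]
and $\Omega_L$ is the part of the needle with $|z|<L$. By the definition of $D_-$, one has $W\ge D_-v$.

\subsection{Cooling of the core}
\label{sec:core}

With $r$ the distance from the axis, let
\begin{equation}
\phi_0=\frac{a^2-r^2}{4},\qquad \phi_1=(1+2\epsilon)\phi_0+\epsilon z^2,\qquad \epsilon=\frac{a^2}{4L^2+2a^2}.
\label{eq:phi}
\end{equation}
Inside the needle, $0\le\phi_0\le a^2/4$ and $\nabla^2\phi_0=\nabla^2\phi_1=-1$. Moreover, $\phi_1<a^2/2$ for $|z|<L$ and $\phi_1\ge a^2/2$ for $|z|\ge L'$. The part $U$ of the needle where $\phi_1<a^2/2$ therefore contains $\Omega_L$ and lies within $|z|<L'$. Set $\phi=\min(\phi_1,a^2/2)$.

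As in the proof of Kato's inequality \cite{Kato}, multiply eq.~(\ref{eq:heat}) by $\phi\,H(\Phi-\Phi_q)$, with $H$ a smoothed step function, and integrate by parts. The terms $-\int\phi H'|\nabla\Phi|^2dV$ and $-\oint\phi HJ\,dS$ are not positive and can be dropped. In the limit of a sharp step,
\begin{equation}
\frac{d}{dt}\int\phi\,v\,dV\le-\int_U\nabla\phi_1\cdot\nabla W\,dV+\int\phi\,s\,dV .
\label{eq:kato}
\end{equation}
A second integration by parts gives
\[
-\int_U\nabla\phi_1\cdot\nabla W\,dV=-\int_UW\,dV-\oint_{\partial U}W\,\partial_n\phi_1\,dS .
\]
Where $\partial U$ lies on the needle surface, $W=0$ because there is no flip. The rest of $\partial U$ is a level surface of $\phi_1$, on which $\partial_n\phi_1\ge0$. The surface term can thus be dropped as well. Integrating over time, and using $v=0$ at $t=0$ and $0\le\phi\le a^2/2$, one finds
\begin{equation}
\int_0^{t_*}\!\!\int_{\Omega_L}W\,dVdt\le\frac{a^2E}{2},\qquad
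\int_0^{t_*}\!\!\int_{\Omega_L}v\,dVdt\le\frac{a^2E}{2D_-}.
\label{eq:core}
\end{equation}

\subsection{Spreading along the axis}
\label{sec:axis}

The energy near the recoil is measured by $I(t)=\int\psi\,u\,dV$, with $\psi(z)=(1-z^2/L^2)_+$. Since $u\le q+v$ and $\int\psi\,dz=4L/3$,
\begin{equation}
I(t)\le\tfrac43\,qAL+\int_{\Omega_L}v\,dV .
\label{eq:Iup}
\end{equation}

From eq.~(\ref{eq:heat}), after two integrations by parts,
\begin{equation}
\frac{dI}{dt}=\int\psi s\,dV-\oint\psi J\,dS-\frac{2}{L^2}\int_{\Omega_L}\Phi\,dV-\oint_{\partial\Omega_L}\psi'\,\Phi\,n_z\,dS .
\label{eq:dI}
\end{equation}
The loss term is at least $-J(q)S$, and in the volume term $\Phi\le\Phi_q+W$. In the last term, the faces $z=\pm L$ give a nonnegative contribution. On the wall, $0\le\Phi\le\Phi_q$, and $n_z\,dS$ summed over a ring equals $-A'(z)\,dz$. The terms proportional to $\Phi_q$ are therefore bounded below by
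\[
-\frac{2\Phi_q}{L^2}\int_{-L}^{L}\left[A(z)+(zA'(z))_+\right]dz .
\]
On $[0,L]$, the cross section does not decrease up to some $z_1$ and does not increase afterwards. This half of the integral equals $z_1A(z_1)+\int_{z_1}^LA(z)\,dz$, which is at most $AL$. The same holds for $z<0$. Hence
\begin{equation}
\frac{dI}{dt}\ge\int\psi s\,dV-\frac{2}{L^2}\int_{\Omega_L}W\,dV-\frac{4A\Phi_q}{L}-J(q)S .
\label{eq:Ilow}
\end{equation}

Integrate eq.~(\ref{eq:Ilow}) from $0$ to $t$, and average the result over $0\le t\le t_*$. By eq.~(\ref{eq:moments}), the source contributes
\[
\iint\psi\,(1-t/t_*)_+\,s\,dVdt\;\ge\;E\left(1-\frac{\ell^2}{L^2}-\frac{\tau}{t_*}\right).
\]
Comparing with the time average of eq.~(\ref{eq:Iup}), and inserting eq.~(\ref{eq:core}), gives
\begin{equation}
E\left[1-\frac{\ell^2+a^2}{L^2}-\frac{\tau+a^2/2D_-}{t_*}\right]\le\frac43qAL+\frac{2A\Phi_qt_*}{L}+\frac12J(q)St_* .
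\label{eq:balance}
\end{equation}

With eqs.~(\ref{eq:XY}) and (\ref{eq:L}), the bracket is $1-X^2/L^2-Y/2L$. In terms of $\alpha=3Y/2L$, which lies between 0 and 1, it equals
\[
1-\tfrac13\left[(1-\alpha)^2+\alpha\right]\;\ge\;\tfrac23 .
\]
The second term on the right of eq.~(\ref{eq:balance}) is $2qAY$. The absence of a flip thus implies $E\le qA(2L+3Y)+\frac34J(q)St_*$. Since $2L+3Y=L_{\rm eff}$, eq.~(\ref{eq:main}) is proved.

\subsection{Accuracy of the bound}

For an infinitely long insulated cylinder with constant $D$, eq.~(\ref{eq:main}) gives
\[
L_{\rm eff}\le2\sqrt3\,\ell+6\sqrt{2D\tau}+9.47\,a .
\]
Each of the three terms is needed.
\begin{itemize}
\item A prompt deposit spread uniformly over a length $2\sqrt3\,\ell$ cannot cause a flip below $2\sqrt3\,qA\ell$, by the maximum principle. The coefficient $2\sqrt3$ is therefore the best possible.
\item Heat released uniformly over the plane $z=0$, at a constant rate during a time $2\tau$, produces a maximum density $E/(A\sqrt{2\pi D\tau})$. The threshold is $\sqrt\pi\,qA\sqrt{2D\tau}$.
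\item A prompt deposit on the axis needs more than $\frac43qAa$, by eq.~(\ref{eq:lower}).
\end{itemize}
The ratios of the coefficients are 1, 3.4 and 7.1. The bound thus exceeds the worst threshold among all cascades with moments up to $\ell$ and $\tau$ by less than a factor 12.

\subsection{Quasiparticle and phonon temperatures}
\label{sec:twoT}

At low temperature, the quasiparticles and the phonons need not be in mutual equilibrium. Following Ref.~\cite{Gabutti}, they are given temperatures $T_e$ and $T_p$, and the flip is decided by $T_e$. Phonon conduction and heat loss are neglected. With temperature dependent coefficients the equations are
\begin{equation}
\partial_tu_e=\nabla^2\Phi(T_e)+Q+s_e,\qquad \partial_tu_p=-Q+s_p,
\label{eq:twoT}
\end{equation}
where $Q=G(T_p)-G(T_e)$ for an increasing function $G$, and $s=s_e+s_p$ with $s_e,s_p\ge0$. The density $q$ is computed from $C=C_e+C_p$. Let the constants $\tau_p$, $\tau_e$ and $D_-$ satisfy, above $T_{sh}$,
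\[
C_p/G'\le\tau_p,\qquad C_e/G'\ge\tau_e,\qquad \kappa/C_e\ge D_- .
\]

Denote by $v_e$ and $v_p$ the positive parts of the excess of $u_e$ and $u_p$ over their values at $T_{sh}$, and put $v=v_e+v_p$. In eq.~(\ref{eq:kato}), the exchange adds the term $\int\phi\,Q\,(\chi_e-\chi_p)\,dV$, where $\chi$ equals 1 above $T_{sh}$ and 0 otherwise. This term is not positive, since heat flows from the hotter system to the colder one. Eq.~(\ref{eq:core}) therefore holds for $W$ and for $v_e$.

The phonon equation gives $\partial_tv_p\le v_e/\tau_e-v_p/\tau_p+s_p$. Integrating it over space and time,
\begin{equation}
\int_0^{t_*}\!\!\int_{\Omega_L}v\,dVdt\le E\left[\tau_p+\left(1+\frac{\tau_p}{\tau_e}\right)\frac{a^2}{2D_-}\right].
\end{equation}
Section \ref{sec:axis} applies unchanged to $u=u_e+u_p$. Eq.~(\ref{eq:main}) thus remains valid, for any initial sharing of the energy, with
\begin{equation}
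\tau\to\tau+\tau_p,\qquad \Lambda=\left(1+\frac{\tau_p}{\tau_e}\right)\frac{\bar D}{D_-}.
\end{equation}

For constant coefficients, with quasiparticle diffusivity $D_e$, one has $\tau_p/\tau_e=C_p/C_e$. Then $\bar D=D_e\tau_e/(\tau_e+\tau_p)$ and $\Lambda=1$. For a prompt point deposit, which is the case of Ref.~\cite{Gabutti},
\begin{equation}
L_{\rm eff}=2\sqrt3\,a+6\sqrt{a^2+\frac{2D_e\tau_e\tau_p}{\tau_e+\tau_p}} .
\label{eq:Leff}
\end{equation}

\subsection{Isolated nucleation centers}
\label{sec:centers}

The surface need not be sensitive everywhere. Consider a needle that is straight in $|z|\le L'$, with $J=0$. Let $\phi_0$ be any function with $\nabla^2\phi_0=-1$ and $0\le\phi_0\le b^2/4$, whose normal derivative vanishes on the insensitive part of the wall.

Section \ref{sec:core} then holds with $b$ in place of $a$, because $W\partial_n\phi_1$ vanishes on the entire wall. In eq.~(\ref{eq:dI}) the wall terms are absent, since $n_z=0$. Eq.~(\ref{eq:main}) and the extension of section \ref{sec:twoT} therefore hold with $a$ replaced by $b$ in $X$, $Y$ and $L'$. The area $A$ is unchanged.

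As an example, let only rings of width $2\delta$ and spacing $\Delta\ge2\pi\delta$ be sensitive, with one of them centered at $z_0$. Writing $k_n=2\pi n/\Delta$, take
\[
\phi_0={\rm const}-\frac{r^2}{4}-a\sum_{n\ge1}\frac{\sin k_n\delta}{k_n\delta}\,\frac{I_0(k_nr)}{k_nI_1(k_na)}\cos k_n(z-z_0),
\]
with $I_0$ and $I_1$ the modified Bessel functions. At $r=a$, the radial derivative is the Fourier series of a function equal to $-a\Delta/4\delta$ on the rings and zero elsewhere.

The variation of $\phi_0$ is bounded using $I_0(x)/I_1(x)\le1+2/x$ and, for $0<x\le1$,
\[
\sum_{n\ge1}\frac{|\sin nx|}{n^2x}\le3+\ln\frac1x .
\]
The first inequality follows from $I_0-I_2=2I_1/x$ and $I_2\le I_1$, and the second from splitting the sum at $n=1/x$. One can therefore take
\begin{equation}
b^2=a^2+\frac23\Delta^2+\frac{4a\Delta}{\pi}\left(3+\ln\frac{\Delta}{2\pi\delta}\right).
\label{eq:b}
\end{equation}
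The threshold now involves the spacing of the centers, but it is still independent of the needle length.

\section{Expected thresholds}

\subsection{Normalization}

Each sphere of Ref.~\cite{Bern} is compared with a straight needle of the same volume and of length $L_n=4$\,mm, which fits into the 8\,mm long detectors used there. At equal surface field the magnetic moments are equal, by eq.~(\ref{eq:moment}). At equal magnetic threshold and without heat loss, the needle threshold $E_{th}$ obeys
\begin{equation}
E_{th}\le qV\,\frac{L_{\rm eff}}{L_n}
\label{eq:gain}
\end{equation}
for all recoils farther than $L'$ from the ends. The factor $L_{\rm eff}/L_n$ comes on top of any reduction obtained by lowering $h$, as was done in ORPHEUS.

Table 1 lists the values given by eqs.~(\ref{eq:Leff}) and (\ref{eq:gain}). The density $q$ is computed from the specific heat and the material constants of Ref.~\cite{Bern} (its eq.~4 and table 2). The molar volumes are 10.0, 9.16 and 16.3\,cm$^3$ for Al, Zn and Sn. The diffusivity of such needles is not known, so three assumed values covering two decades are shown.

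\subsection{Aluminum and zinc}

For Zn, Ref.~\cite{Gabutti} uses $\tau_e=300$\,ns and $\tau_p=50$\,ns. It gives no values for Al, and those of Zn are adopted here for illustration. Because of the slow relaxation, $L_{\rm eff}$ is between 0.18 and 1.8\,mm. The bound lies below the global heating threshold by a factor of about 2 to 22, and it covers at least 68\% of the volume. The time $t_*$ is about 150\,ns, so the heat loss may not be negligible in these materials.

\subsection{Tin}

In Sn, $\tau_e\simeq\tau_p\simeq1$\,ns \cite{Gabutti}. At $h=1\%$, the transition temperature is 0.372\,K and the lattice dominates the specific heat, giving $q=0.48$\,eV/$\mu$m$^3$. A 17\,$\mu$m sphere has a global heating threshold of 1.24\,keV.

For the corresponding needle, $L_{\rm eff}$ is 21, 62 and 191\,$\mu$m at the three diffusivities. The threshold is at most 6.5, 20 and 60\,eV, which is a reduction by a factor of about 20 to 190. The bound covers more than 96\% of the volume.

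The time $t_*$ is about 3\,ns. Ref.~\cite{Gabutti} quotes phonon escape times of a few $\mu$s for spheres. Scaling them with the ratio of volume to surface suggests a few hundred ns for the needle, so the heat loss should be small.

Suppose next that only rings 0.5\,$\mu$m wide and 10\,$\mu$m apart are sensitive, i.e.\ 5\% of the surface. Eq.~(\ref{eq:b}) gives $b=9.7\,\mu$m, and the bound of 20\,eV rises to 37\,eV.

A WIMP of speed $v_\chi$ transfers at most $2\mu^2v_\chi^2/M$ to a nucleus of mass $M$, with $\mu$ the reduced mass. For $v_\chi=780$\,km/s, lowering the Sn threshold from 1.24\,keV to 20\,eV moves the smallest detectable mass from 3.3 to 0.41\,GeV.

\subsection{Limits of validity}

The inequalities above are exact consequences of the model. Their application to a detector rests on the following assumptions.
\begin{itemize}
\item The thermalized energy spreads diffusively, and the size and formation time of the normal nucleus are negligible. Athermal phonons that escape do not count in $E$.
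\item The normal phase, once nucleated, spreads over the whole needle. The rise time of the signal has not been calculated, and a slower circuit or a SQUID may be required.
\item Sensitive points are closely spaced compared with $L_n$. A single defect much weaker than all the others would fix the operating field and remove the gain. For the same reason, the ends must not nucleate before the side.
\item Table 1 uses the bulk specific heat in zero field. The needle radii are comparable to the coherence length, so the true $q$ may be considerably larger and the superheating field may differ. Eq.~(\ref{eq:main}) allows for any $C(T)$, but the numbers would change.
\end{itemize}

\section{Conclusions}

The energy needed to flip a superheated granule has been bounded within the heat diffusion model. In a sphere at local thermal equilibrium, local heating produces a response below the global heating threshold, but never with full efficiency. In a needle parallel to the field, the threshold is at most $qAL_{\rm eff}$ plus a heat loss term, whatever the length. The result holds for nonlinear heat flow, for an arbitrary cascade and, in an insulated needle, for separate quasiparticle and phonon temperatures and for isolated nucleation centers.

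The threshold can thus be reduced without reducing the flux change. Sn is the most favorable of the three materials because of its short relaxation times. Under the stated assumptions, Sn needles with the volume of the granules that established the 1\,keV sensitivity would respond to recoils of a few tens of eV. A direct test would be to irradiate needles of equal radius and different lengths at the same magnetic threshold. The signal should grow with the length while the energy threshold stays constant.

\newpage
\section*{Tables}

\begin{table}[h]
\begin{center}
\caption{Global heating thresholds of spheres, and upper bounds on the thresholds of insulated 4\,mm needles of equal volume. The bounds are rounded upwards and the diffusivities are assumed values.}
\vspace{1ex}
\begin{tabular}{l||c|c|c}\hline
 & Al & Zn & Sn\\\hline\hline
$T_b$ [mK] & 120 & 40 & 40\\
$h$ [\%] & 5 & 5 & 1\\
$q$ [eV/$\mu$m$^3$] & 0.93 & 0.168 & 0.48\\\hline
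sphere diameter [$\mu$m] & 23 & 29 & 17\\
global heating threshold $qV$ [eV] & 5900 & 2150 & 1240\\\hline
needle radius $a$ [$\mu$m] & 0.71 & 1.01 & 0.45\\
bound for $D_e=0.01$\,m$^2$/s [eV] & 270 & 100 & 6.5\\
bound for $D_e=0.1$\,m$^2$/s [eV] & 830 & 310 & 20\\
bound for $D_e=1$\,m$^2$/s [eV] & 2600 & 950 & 60\\\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
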